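\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\spec}{\mathsf{sp}}
\newcommand{\spe}{\mathsf{sp}_{\mathsf{ess}}}
\renewcommand{\Re}{\mathsf{Re}}

\title[Bent leaky wires in a magnetic field]{Bound states for bent leaky wires in a homogeneous magnetic field of any strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An attractive $\delta$-interaction on a bent, asymptotically straight planar curve has a bound state. We study whether this remains true in a homogeneous magnetic field. For graphs of $1$-Lipschitz functions we prove that it does, for every field strength and every coupling constant. We also settle the case of a broken line, considered by P.~Exner, V.~Lotoreichik and A.~P\'erez-Obiol: it binds for every angle, field and coupling. A related sharp inequality holds for the lowest Landau level.
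\end{abstract}

\section{Introduction}

\subsection{The magnetic leaky wire}
Let $\Sigma\subset\R^2$ be the graph of a Lipschitz function $h:\R\to\R$ in some Cartesian coordinates. For $b>0$ and $\alpha>0$, put $A(x)=\frac12(-x_2,x_1)$ and consider
\[
H_\Sigma=(-i\nabla-bA)^2-\alpha\,\delta_\Sigma .
\]
This is the self-adjoint operator in $L^2(\R^2)$ associated with the form
\[
\|(-i\nabla-bA)\psi\|^2-\alpha\int_\Sigma|\psi|^2ds ,
\]
defined for $\psi\in L^2$ with $(-i\nabla-bA)\psi\in L^2$. The form is closed and semibounded, by the trace inequality applied to $|\psi|$ and the diamagnetic inequality. Negative $b$ are covered by complex conjugation. We write
\[
E(\Sigma;b,\alpha)=\inf\spec (H_\Sigma).
\]
For a straight line this energy is denoted by $E_0(b,\alpha)$. It is the unique solution $E<b$ of
\begin{equation}\label{eq:E0}
\alpha\,\Gamma\Bigl(\frac14-\frac E{4b}\Bigr)=4\sqrt b\;\Gamma\Bigl(\frac34-\frac E{4b}\Bigr).
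\end{equation}
Let $\theta(s)$ be the tangent angle of $\Sigma$ as a function of arc length. We call $\Sigma$ \emph{asymptotically straight} if the essential oscillation of $\theta$ on $[s,s+1]$ tends to $0$ as $|s|\to\infty$. No rate is required.

When $b=0$, Exner and Ichinose \cite{EI} showed that any bend of an asymptotically straight curve creates an eigenvalue below the threshold of the straight line, under mild regularity and decay assumptions. It is natural to ask whether a magnetic field can remove this eigenvalue. A local field can \cite{BE}. For a homogeneous field, the question was first raised for Dirichlet strips (see \cite{KK}), where Bon-Lavigne, Le Treust, Raymond and Royer \cite{BLRR} gave a sufficient condition for binding in the strong field limit.

For leaky wires the question was taken up in \cite{ELP}, in the model case of a broken line. The variational criterion found there covers only part of the parameter range. The survey \cite{Ex} reports binding for openings below $\pi/8$, and expects it for nearly straight lines when the field is weak. Compact curves, which lead to a different spectral picture, are studied in \cite{BEHL}.

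\subsection{Lipschitz graphs}
Our main result has no restriction on the field or on the coupling.

\begin{theorem}\label{thm:graph}
Let $\Sigma$ be the graph of a non-affine function $h$ with $|h'|\le1$. Then
\[
E(\Sigma;b,\alpha)<E_0(b,\alpha)\qquad\text{for all }b>0,\ \alpha>0 .
\]
If moreover $\Sigma$ is asymptotically straight, then $\inf\spe(H_\Sigma)=E_0(b,\alpha)$, and $E(\Sigma;b,\alpha)$ is a discrete eigenvalue.
\end{theorem}

Thus the straight line is the unique maximizer of the ground state energy in this class. The hypothesis says that the tangent directions fill an angle of at most $\pi/2$. The curve may have corners and inflections, and the first assertion also covers periodic curves.

\subsection{Broken lines}
Here we can treat every angle, which settles the problem on $\delta$-interactions considered in \cite{ELP}.

\begin{theorem}\label{thm:broken}
Let $\Sigma$ consist of two half-lines meeting at an angle in $(0,\pi)$. Then, for all $b>0$ and $\alpha>0$,
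\[
E(\Sigma;b,\alpha)<E_0(b,\alpha)=\inf\spe(H_\Sigma).
\]
\end{theorem}

The corresponding statement for the magnetic Neumann Laplacian in a convex sector was recently proved by Kachmar and Sundqvist \cite{KS}, by a different method.

\begin{remark}
We do not obtain the magnetic analogue of \cite{EI} for all curves. Apart from broken lines, curves whose tangent directions fill an angle larger than $\pi/2$ are not covered.
\end{remark}

\subsection{The lowest Landau level}
The same proofs give a sharp lower bound for the trace constant of the Fock space.

\begin{corollary}\label{cor:Fock}
Let $\Sigma$ be as in Theorem~\ref{thm:graph} or Theorem~\ref{thm:broken}. Then
\[
\sup_{F}\frac{\int_\Sigma|F(z)|^2e^{-b|z|^2/2}\,ds}{\int_\C|F(z)|^2e^{-b|z|^2/2}\,dx}>\sqrt{\frac b\pi},
\]
where $F\ne0$ runs over the entire functions with finite denominator. For a straight line the supremum equals $\sqrt{b/\pi}$.
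\end{corollary}

\begin{remark}
Curvature alone does not force this inequality. Take $b=1$ and a circle of radius $\sqrt{2n}$, where $n\ge1$ is an integer. Expanding $F$ in monomials shows that the supremum is $\sqrt{2n}\,n^ne^{-n}/n!$. By Stirling's formula this is less than $1/\sqrt\pi$.
\end{remark}

\subsection{Organization}
In Section~\ref{sec:pre} we reduce the problem to the norm of an integral operator on $\Sigma$. As in \cite{EI}, bending shortens the chords and so increases the modulus of the kernel. However, the kernel now carries a phase, namely the flux between an arc and its chord, and the resulting loss can exceed the gain. We correct the phase by half the tangent angle.

In Section~\ref{sec:chord} we show that the corrected kernel is a divergence in the two endpoints of the chord, plus a non-negative term. Two-point identities of this kind appear in H\'elein's proof of the isoperimetric inequality \cite{He}. Theorem~\ref{thm:graph} is proved in Section~\ref{sec:graph}, and Theorem~\ref{thm:broken} in Section~\ref{sec:broken}.

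\section{Preliminaries}\label{sec:pre}

A dilation gives $E(\Sigma;b,\alpha)=b\,E(\sqrt b\,\Sigma;1,\alpha/\sqrt b)$ and preserves all our hypotheses. From now on $b=1$.

\subsection{Chord coordinates}
Let $\gamma:\R\to\Sigma$ be the arc-length parametrization, with $\gamma'=(\cos\theta,\sin\theta)$ and $|\theta|\le\theta_*<\pi/2$. For $s<t$ write
\[
\gamma(t)-\gamma(s)=r(\cos\varphi,\sin\varphi),\qquad |\varphi|\le\theta_*,\qquad \rho=\frac{r^2}2 .
\]
Then
\begin{equation}\label{eq:chordarc}
(t-s)\cos\theta_*\le r\le t-s .
\end{equation}
Put $x\wedge y=x_1y_2-x_2y_1$ and $\phi(s)=\frac12\int_0^s\gamma\wedge\gamma'$. The signed area between the arc and its chord is
\begin{equation}\label{eq:area}
a=a(s,t)=\phi(t)-\phi(s)-\tfrac12\gamma(s)\wedge\gamma(t).
\end{equation}
We also introduce the angles
\[
\eta_1=\theta(s)-\varphi,\quad\eta_2=\theta(t)-\varphi,\quad
\sigma=\frac{\eta_1+\eta_2}2,\quad\delta=\frac{\eta_2-\eta_1}2=\frac{\theta(t)-\theta(s)}2 .
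\]
Almost everywhere,
\begin{equation}\label{eq:der}
\begin{aligned}
\partial_tr&=\cos\eta_2,&\quad\partial_ta&=\tfrac r2\sin\eta_2,&\quad\partial_t\eta_1&=-\tfrac1r\sin\eta_2,\\
\partial_sr&=-\cos\eta_1,&\partial_sa&=\tfrac r2\sin\eta_1,&\partial_s\eta_2&=\tfrac1r\sin\eta_1 .
\end{aligned}
\end{equation}
These formulas involve no derivative of $\theta$.

\begin{lemma}\label{lem:adm}
If $|\theta|\le\pi/4$, then $|a|\le r^2/4$ and
\begin{equation}\label{eq:adm}
|\sigma|+|\delta|\le\frac\pi2,\qquad|\delta|\le\frac\pi4,\qquad
|a|\le\rho\bigl(\cos\sigma\cos\delta-|\sin\sigma\sin\delta|\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The bounds on the angles follow from $|\theta|,|\varphi|\le\pi/4$. Put $\beta=\frac\pi4-\varphi\in[0,\frac\pi2]$. Use coordinates $(\xi_1,\xi_2)$ centered at $\gamma(s)$, with axes in the directions $\pm\pi/4$. Both coordinates are non-decreasing along the arc, and they end at $r\cos\beta$ and $r\sin\beta$. Hence
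\[
|a|=\Bigl|\int\xi_1\,d\xi_2-\rho\sin\beta\cos\beta\Bigr|\le\rho\sin\beta\cos\beta\le\frac{r^2}4 .
\]
Since $\eta_j\in[\beta-\frac\pi2,\beta]$, we have $\cos\eta_j\ge\sin\beta\cos\beta$. Finally, $\min_j\cos\eta_j=\cos\sigma\cos\delta-|\sin\sigma\sin\delta|$.
\end{proof}

\subsection{Reduction to the curve}
Let $H_0=(-i\nabla-A)^2\ge1$, and let $T$ be the trace on $\Sigma$. For $\lambda<1$ set
\[
B_\lambda=T(H_0-\lambda)^{-1/2},\qquad S_\lambda=B_\lambda B_\lambda^*=T(H_0-\lambda)^{-1}T^* .
\]
The substitution $\psi=(H_0-\lambda)^{-1/2}g$ turns the form of $H_\Sigma-\lambda$ into that of $1-\alpha B_\lambda^*B_\lambda$. Therefore
\begin{equation}\label{eq:BS}
\operatorname{rank}\mathbf 1_{(-\infty,\lambda)}(H_\Sigma)=\operatorname{rank}\mathbf 1_{(1,\infty)}(\alpha S_\lambda).
\end{equation}
This is the Birman--Schwinger principle (see \cite{BEKS} for $b=0$). Note that
\[
\|S_\lambda\|^{-1}=\inf_{T\psi\ne0}\frac{\|(-i\nabla-A)\psi\|^2-\lambda\|\psi\|^2}{\|T\psi\|^2}
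\]
is the ground state energy of the sum of the Dirichlet-to-Neumann maps of the two sides of $\Sigma$. So \eqref{eq:BS} is a two-sided form of the comparison between magnetic Robin and Dirichlet-to-Neumann eigenvalues used in \cite[Section~1.4]{HKN}.

Mehler's formula \cite{AHS} reads
\begin{equation}\label{eq:Mehler}
e^{-\tau H_0}(x,y)=\frac1{4\pi\sinh\tau}\exp\Bigl(-\frac{\coth\tau}4|x-y|^2+\frac i2\,y\wedge x\Bigr).
\end{equation}
For $c\ge1$, let $K_c$ be the operator on $L^2(\R)$ with the Hermitian kernel given by
\[
K_c(t,s)=e^{-cr^2/4-ia}\qquad(s<t).
\]
Call a non-zero positive measure $\mu$ on $[1,\infty)$ \emph{admissible} if
\[
m_\mu:=2\sqrt\pi\int c^{-1/2}d\mu(c)<\infty .
\]
Then $K_\mu=\int K_c\,d\mu(c)$ is bounded, by \eqref{eq:chordarc} and Schur's test.

Let $\mu_\lambda$ be the image of $e^{\lambda\tau}(4\pi\sinh\tau)^{-1}d\tau$ on $(0,\infty)$ under $\tau\mapsto\coth\tau$. It is admissible for $\lambda<1$. Integrating \eqref{eq:Mehler} against $e^{\lambda\tau}d\tau$ and using \eqref{eq:area}, we obtain
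\begin{equation}\label{eq:SK}
e^{-i\phi}S_\lambda e^{i\phi}=K_{\mu_\lambda}.
\end{equation}
Likewise, the projection $\Pi$ onto the lowest Landau level is the limit of $e^{\tau(1-H_0)}$ as $\tau\to\infty$, and
\begin{equation}\label{eq:LLL}
e^{-i\phi}\,T\Pi T^*e^{i\phi}=\frac1{2\pi}K_1 .
\end{equation}

\subsection{The straight line}
If $\Sigma$ is straight, then $r=t-s$ and $a=0$. We denote $K_\mu$ in this case by $K^0_\mu$. It is the Fourier multiplier $2\sqrt\pi\int c^{-1/2}e^{-\xi^2/c}d\mu(c)$, so its spectrum is $[0,m_\mu]$. In particular,
\[
m(\lambda):=m_{\mu_\lambda}=\frac1{\sqrt{2\pi}}\int_0^\infty\frac{e^{\lambda\tau}d\tau}{\sqrt{\sinh2\tau}}
=\frac{\Gamma(\frac{1-\lambda}4)}{4\,\Gamma(\frac{3-\lambda}4)} .
\]
This function increases strictly from $0$ to $\infty$ on $(-\infty,1)$. By \eqref{eq:BS}, $E_0=E_0(1,\alpha)$ is determined by $\alpha\,m(E_0)=1$, which is \eqref{eq:E0}. For a general $\Sigma$ we conclude that
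\begin{equation}\label{eq:crit}
E(\Sigma;1,\alpha)<E_0\quad\Longleftrightarrow\quad\|K_\mu\|>m_\mu\ \text{ for }\mu=\mu_{E_0}.
\end{equation}

\subsection{The essential spectrum}
\begin{lemma}\label{lem:ess}
If $\Sigma$ is an asymptotically straight Lipschitz graph, then $\inf\spe(H_\Sigma)=E_0$.
\end{lemma}

\begin{proof}
Fix $\lambda<1$ and put $D=K_{\mu_\lambda}-K^0_{\mu_\lambda}$. By \eqref{eq:chordarc},
\[
|D(t,s)|\le k(t-s),\qquad k(\ell)=2\int e^{-c\ell^2\cos^2\theta_*/4}\,d\mu_\lambda(c).
\]
Since $\int c^{-1/4}d\mu_\lambda<\infty$, we have $k\in L^1\cap L^2$. Thus $\mathbf 1_{[-R,R]}D$ and its adjoint are Hilbert--Schmidt for every $R$.

As $|s|\to\infty$, we have $r-|t-s|\to0$ and $a\to0$, uniformly for bounded $|t-s|$. Dominated convergence gives $\sup_{|s|>R}\int|D(t,s)|\,dt\to0$ as $R\to\infty$. By Schur's test, the compression of $D$ to $\{|s|>R\}$ tends to $0$ in norm. So $D$ is compact, and $\spe(S_\lambda)=[0,m(\lambda)]$. The rank in \eqref{eq:BS} is therefore finite for $\lambda<E_0$ and infinite for $E_0<\lambda<1$.
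\end{proof}

\section{A pointwise inequality for chords}\label{sec:chord}

In this section $|\theta|\le\pi/4$. We will test $K_c$ on $e^{-i\theta/2}$, and this produces the integrand $e^{-cr^2/4}\cos(a-\delta)$.

\begin{remark}
The following expansion explains the choice and is not used later. On an arc of small curvature $\kappa$, and for $c=1$, the shortening of the chords gives a relative gain $\kappa^2/4$. With a constant trial function the phase causes a loss $5\kappa^2/12$. With $e^{-i\theta/2}$ the loss drops to $\kappa^2/6$.
\end{remark}

\subsection{A useful identity}
We use the abbreviations
\[
u=\cos\sigma,\quad w=\cos\delta,\quad x=1-u,\quad y=1-w,\quad d=|\sin\delta|,
\]
and
\[
M=\tfrac12(\cos\eta_1+\cos\eta_2)-\cos\eta_1\cos\eta_2=1+uw-u^2-w^2 .
\]
We record that
\begin{equation}\label{eq:alg}
\begin{gathered}
M=xu+y(w+x),\qquad d^2=y(1+w),\\
\sin\eta_1\sin\eta_2=w^2-u^2=x(1+u)-d^2 .
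\end{gathered}
\end{equation}
For $j=0,1$, define
\begin{equation}\label{eq:F}
F_j=P_j-(1-\cos a)R_j+Q_j\sin\delta\sin a+\frac{uw(1-\cos a)}\rho+e_j\,\rho M,
\end{equation}
where
\[
P_0=R_0=xw,\qquad Q_0=x-0.6\,w,\qquad e_0=0.4,
\]
and
\begin{align*}
P_1&=xw-0.2\,x(1+u)+0.1\,(w-u)^2,& Q_1&=x-0.3\,w,\\
R_1&=xw-0.3\,x(1+u)+0.3\,d^2,& e_1&=0.2 .
\end{align*}
These functions do not depend on $c$. Given $c\ge1$, put
\[
G=e^{-cr^2/4},\qquad\varepsilon=\frac2{5(c+1)},\qquad
\Phi=-\int_r^\infty e^{-cv^2/4}dv+\frac{2G}r(1-\cos a),
\]
and
\begin{align*}
X&=\Phi+\varepsilon G\Bigl(r(1-\cos\eta_1)+\frac3r\sin a\sin\eta_1\Bigr),\\
Y&=\Phi+\varepsilon G\Bigl(r(1-\cos\eta_2)-\frac3r\sin a\sin\eta_2\Bigr).
\end{align*}
The function $X$ does not contain $\theta(t)$, so it is locally Lipschitz in $t>s$. Similarly, $Y$ is locally Lipschitz in $s<t$.

\begin{proposition}\label{prop:id}
For every $c\ge1$, almost everywhere on $\{s<t\}$,
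\[
G\cos(a-\delta)\ \ge\ \tfrac12(\partial_tX-\partial_sY)+G\min(F_0,F_1).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:der}, $\frac12(\partial_t-\partial_s)r=uw$ and $\frac12(\partial_t-\partial_s)a=\frac r2u\sin\delta$. Also $\partial_r(2G/r)=-(c+\rho^{-1})G$. Hence
\[
G\cos(a-\delta)-\tfrac12(\partial_t-\partial_s)\Phi
=G\Bigl[x\cos(a-\delta)+uw(1-\cos a)\Bigl(c-1+\frac1\rho\Bigr)\Bigr].
\]
Using \eqref{eq:der} and \eqref{eq:alg} again,
\[
\tfrac12\partial_t\bigl[rG(1-\cos\eta_1)\bigr]-\tfrac12\partial_s\bigl[rG(1-\cos\eta_2)\bigr]
=G\bigl[(1-c\rho)M-(w^2-u^2)\bigr]
\]
and
\[
\partial_t\Bigl[\frac Gr\sin a\sin\eta_1\Bigr]+\partial_s\Bigl[\frac Gr\sin a\sin\eta_2\Bigr]
=G\bigl[c\,w\sin\delta\sin a+(w^2-u^2)\cos a\bigr].
\]
Thus $G\cos(a-\delta)-\frac12(\partial_tX-\partial_sY)=GF$, where
\begin{align*}
F={}&x\cos(a-\delta)+uw(1-\cos a)\Bigl(c-1+\frac1\rho\Bigr)
+\varepsilon c\Bigl[\rho M-\frac32w\sin\delta\sin a\Bigr]\\
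&+\varepsilon\Bigl[w^2-u^2-M-\frac32(w^2-u^2)\cos a\Bigr].
\end{align*}
Put $\nu=2/(c+1)\in(0,1]$. Then $\varepsilon=0.2\,\nu$ and $\varepsilon c=0.4(1-\nu)+0.2\,\nu$. By \eqref{eq:alg},
\[
R_1=xw-0.3(w^2-u^2),\qquad P_1=R_1+0.2(w^2-u^2-M).
\]
It follows that
\[
F=(1-\nu)F_0+\nu F_1+(c-1)uw(1-\cos a),
\]
and the last term is non-negative.
\end{proof}

\subsection{Positivity of the remainder}
\begin{proposition}\label{prop:pos}
Suppose that $\rho>0$ and that $(\rho,a,\sigma,\delta)$ satisfies \eqref{eq:adm}. Then $F_0\ge0$ and $F_1\ge0$. Both inequalities are strict unless $\sigma=\delta=0$.
\end{proposition}

\begin{proof}
If $\sigma=\delta=0$, then $F_j=(1-\cos a)/\rho\ge0$. Assume that $(\sigma,\delta)\ne(0,0)$, that is, $(x,y)\neq(0,0)$. From \eqref{eq:adm},
\[
w\ge1/\sqrt2,\qquad 0\le d\le u .
\]

\medskip\noindent
{\bf Step 1. The case $u\ge\frac12$: a sufficient condition.}\medskip

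Here $M>0$, $P_0\ge0$, and $P_1\ge x(w-0.4)\ge0$. Put
\[
N_0=\tfrac12xw,\qquad N_1=0.2\,x+0.3\,d^2 .
\]
Then $R_j-\frac12P_j\le N_j$. For $j=1$ this holds because $\frac w2-0.2(1+u)\le0.2$.

Let $z=|\sin(a/2)|$. If $z=0$, then $F_j\ge e_j\rho M>0$. Suppose that $z>0$. Using $P_j\ge z^2P_j$ and the Cauchy--Schwarz inequality, we bound the first three terms of \eqref{eq:F} from below by
\[
-2z^2N_j-2z\sqrt{1-z^2}\,|Q_j|\,d\ \ge\ -2z\sqrt{N_j^2+Q_j^2d^2}.
\]
The last two terms add up to at least $2z\sqrt{2e_juwM}$. So it suffices to prove
\begin{equation}\label{eq:suff}
N_j^2+Q_j^2d^2<2e_j\bigl[u^2w\,x+uw(w+x)\,y\bigr].
\end{equation}

\medskip\noindent
{\bf Step 2. Proof of \eqref{eq:suff}.}\medskip

Let $j=0$. We have $N_0^2\le xw/8$, while $0.8\,u^2wx\ge xw/5$. Since $d^2=y(1+w)$, it remains to check that
\[
(1+w)(x-0.6\,w)^2<0.8\,w(1-x)(w+x)\qquad(0\le x\le\tfrac12).
\]
For fixed $w$, the left side is convex in $x$ and the right side is concave. At $x=0$ the inequality reads $0.36(1+w)<0.8$. At $x=\frac12$ the left side is at most $0.02$ and the right side exceeds $0.3$.

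Let $j=1$. Since $d^2+w^2=1$,
\[
N_1^2+Q_1^2d^2=0.04\,x^2+d^2\bigl[0.09+0.12\,x+x(x-0.6\,w)\bigr].
\]
From $w^2\ge1-u^2=x(2-x)\ge3x^2$ we get $x\le0.6\,w$. Moreover $d^2\le u^2$ and $0.04\,x\le0.08\,u^2$. Hence
\[
N_1^2+Q_1^2d^2\le0.2\,u^2x+0.09\,(1+w)\,y .
\]
Now $0.2<0.4\,w$. By concavity in $x$, we have $u(w+x)\ge0.6$, and therefore
\[
0.4\,uw(w+x)\ge0.24\,w>0.09(1+w).
\]
This proves \eqref{eq:suff}.

\medskip\noindent
{\bf Step 3. The case $u<\frac12$: reduction to one variable.}\medskip

Now $\frac12<x\le1$, $d<\frac12$, and both $w$ and $|\sin\sigma|$ are at least $\sqrt3/2$. The area bound in \eqref{eq:adm} gives
\[
|a|\le\rho\bigl(u-\tfrac{\sqrt3}2d\bigr)\le\rho u(1-\sqrt3\,d).
\]
Since $M\ge xu$, we obtain
\begin{equation}\label{eq:rhoM}
\rho M\ge x\,|a|\,(1+\sqrt3\,d).
\end{equation}
We discard the term $uw(1-\cos a)/\rho\ge0$ in \eqref{eq:F}.

For $j=0$ we claim that $|Q_0|\,d\le x/8$. If $Q_0\le0$, then $|Q_0|\,d\le\frac1{20}$. If $Q_0>0$, then $Q_0d\le(x-\frac12)(1-x)\le\frac1{16}$. This proves the claim, and \eqref{eq:rhoM} yields
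\[
F_0/x\ \ge\ g_0(a):=w\cos a-\tfrac18|\sin a|+0.4\,|a| .
\]

For $j=1$, put $p=w-0.3(1+u)$. Then $0\le p+0.3\,d\le0.7$ and $0\le Q_1\le0.75\,x$. Since $d\le x$, we have $R_1/x\le p+0.3\,d$. Since $(w-u)^2/x=(x-y)^2/x\ge x-2y$, we also have
\[
P_1/x\ge p+0.2\,w\ge p+0.17 .
\]
Together with \eqref{eq:rhoM}, these bounds give
\[
F_1/x\ge0.7\min(\cos a,0)+0.17+0.2\,|a|-d\,\bigl(0.3+0.75\,|\sin a|-0.34\,|a|\bigr).
\]
The right side is affine in $d\in[0,\frac12]$. Its values at the endpoints are
\begin{align*}
g_1(a)&=0.7\min(\cos a,0)+0.17+0.2\,|a|,\\
g_2(a)&=0.7\min(\cos a,0)+0.02+0.37\,|a|-0.375\,|\sin a| .
\end{align*}

\medskip\noindent
{\bf Step 4. The functions $g_0,g_1,g_2$ are positive.}\medskip

They are even, so let $a\ge0$. On $[0,\frac\pi2]$, positivity follows from $\sin a\le\min(a,1)$.

For $a\ge\pi$, we have $g_0\ge0.4\pi-\frac98>0$ and $g_1\ge0.2\pi-0.53>0$. For $a=\pi-v$ with $0\le v\le\frac\pi2$, we use $\cos v\le1-0.4\,v^2$ and $\sin v\le v$ to get
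\[
g_0\ge0.25-0.525\,v+0.4\,v^2,\qquad g_1\ge0.09-0.2\,v+0.28\,v^2 .
\]
Both quadratics have negative discriminant.

Finally, for $\frac\pi2\le a\le2.2$, the inequality $\cos a\ge\frac\pi2-a$ gives $g_2\ge0.74-0.33\,a>0$. For $a\ge2.2$, the bound $0.7^2+0.375^2<0.8^2$ gives $g_2\ge0.37\,a-0.78>0$.
\end{proof}

\section{Lipschitz graphs}\label{sec:graph}

Fix $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Put $\chi_n(s)=\chi(s/n)$.

\begin{proposition}\label{prop:graph}
Suppose that $|\theta|\le\pi/4$ and that $\theta$ is not almost everywhere constant. Then $\|K_\mu\|>m_\mu$ for every admissible $\mu$.
\end{proposition}

\begin{proof}
We write $\ell=t-s$. All double integrals are over $\{s<t\}$, and $C$ denotes constants independent of $c$ and $n$.

\medskip\noindent
{\bf Step 1. The trial function.}\medskip

Take $f_n=\chi_ne^{-i\theta/2}$. Then
\[
\langle K_cf_n,f_n\rangle=2\iint\chi_n(s)\chi_n(t)\,G\cos(a-\delta)\,ds\,dt .
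\]
Since $|a|\le r^2/4$, both $X$ and $Y$ tend to $-\sqrt{\pi/c}$ as $\ell\to0$. For the same reason, $\partial_tX$ and $\partial_sY$ stay bounded near the diagonal. We insert Proposition~\ref{prop:id} and integrate by parts, in $t$ for the term with $X$ and in $s$ for the term with $Y$. This gives
\begin{equation}\label{eq:ibp}
\langle K_cf_n,f_n\rangle\ge2\sqrt{\frac\pi c}\,\|f_n\|^2
+2\iint\chi_n(s)\chi_n(t)\,G\min(F_0,F_1)+\mathcal R_n,
\end{equation}
where
\[
\mathcal R_n=\iint\bigl[\chi_n'(s)\chi_n(t)-\chi_n(s)\chi_n'(t)\bigr]X+\iint\chi_n'(s)\chi_n(t)\,(Y-X).
\]

\medskip\noindent
{\bf Step 2. The cut-off error.}\medskip

From $|a|\le r^2/4$, $r\ge\ell/\sqrt2$ and $c\ge1$, we get
\[
|X|\le Cc^{-1/2}e^{-\ell^2/16},\qquad
|Y-X|\le Cc^{-1/2}e^{-\ell^2/16}\bigl(|\sigma|+|\delta|\bigr).
\]
The bracket in $\mathcal R_n$ is bounded by $C\ell/n^2$, and it vanishes unless $s$ or $t$ lies in $[-2n,2n]$. Therefore $|\mathcal R_n|\le Cc^{-1/2}(n^{-1}+\omega_n)$, where
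\[
\omega_n=\frac1n\iint_{|s|\le2n}e^{-\ell^2/16}\bigl(|\sigma|+|\delta|\bigr)\,ds\,dt\le C .
\]
Put $\mathcal G(s,t)=\min(F_0,F_1)\int G\,d\mu(c)$. By Lemma~\ref{lem:adm} and Proposition~\ref{prop:pos}, $\mathcal G\ge0$. Integrating \eqref{eq:ibp} with respect to $\mu$, we find
\begin{equation}\label{eq:main}
\langle K_\mu f_n,f_n\rangle-m_\mu\|f_n\|^2\ge2\iint\chi_n(s)\chi_n(t)\,\mathcal G-Cm_\mu\bigl(n^{-1}+\omega_n\bigr).
\end{equation}

\medskip\noindent
{\bf Step 3. Finishing the proof.}\medskip

Since $\theta$ is not constant, $\delta\ne0$ on a set of positive measure. By Proposition~\ref{prop:pos},
\[
I:=\iint\mathcal G\in(0,\infty].
\]
The integral in \eqref{eq:main} tends to $I$ as $n\to\infty$. If $I=\infty$, the right side of \eqref{eq:main} is positive for large $n$, because $\omega_n$ is bounded.

Suppose that $I<\infty$. For $N>1$, let
\[
\mathcal E_N=\bigl\{(s,t):\ N^{-1}\le\ell\le N,\ \ |\sigma|+|\delta|\ge N^{-1}\bigr\}.
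\]
On $\mathcal E_N$, the point $(\rho,a,\sigma,\delta)$ stays in a compact set on which $F_0$ and $F_1$ are continuous and strictly positive. So $\mathcal G$ is bounded below there by a positive constant, and $\mathcal E_N$ has finite measure. Consequently
\[
\omega_n\le C\bigl(|\mathcal E_N|/n+N^{-1}\bigr).
\]
Letting $n\to\infty$ and then $N\to\infty$, we get $\omega_n\to0$. The right side of \eqref{eq:main} thus tends to $2I>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
The strict inequality follows from Proposition~\ref{prop:graph} and \eqref{eq:crit}. The second assertion then follows from Lemma~\ref{lem:ess}.
\end{proof}

\section{Broken lines}\label{sec:broken}

A broken line is an asymptotically straight Lipschitz graph over the perpendicular to its bisector. We put the vertex at $s=0$ and choose the coordinates so that $\theta=\frac\vartheta2\operatorname{sgn}s$. Here $\vartheta\in(0,\pi)$ is $\pi$ minus the opening angle.

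\begin{proposition}\label{prop:broken}
For a broken line, $\|K_\mu\|>m_\mu$ for every admissible $\mu$.
\end{proposition}

\begin{proof}
{\bf Step 1.} We use the trial function $\chi_n$. For the straight line,
\[
m_\mu\|\chi_n\|^2-\langle K^0_\mu\chi_n,\chi_n\rangle
=\frac12\iint_{\R^2}K^0_\mu(t,s)\,|\chi_n(t)-\chi_n(s)|^2ds\,dt=\mathcal O(n^{-1}).
\]
The kernels $K_c$ and $K_c^0$ agree when $s$ and $t$ have the same sign. For $s=-p<0<t$, we have $r^2=p^2+t^2+2pt\cos\vartheta$ and $a=\frac12pt\sin\vartheta$. Thus
\[
K_c(t,-p)=\exp\Bigl(-\frac c4\bigl(p^2+t^2+2\zeta_c\,pt\bigr)\Bigr),\qquad
\zeta_c=\cos\vartheta+\frac ic\sin\vartheta ,
\]
and $K_c^0$ is obtained by replacing $\zeta_c$ with $1$. The substitution $t=pv$ gives
\[
\int_0^\infty\!\!\int_0^\infty K_c(t,-p)\,dp\,dt=\frac2c\,J(\zeta_c),\qquad
J(\zeta)=\int_0^\infty\frac{dv}{1+2\zeta v+v^2}.
\]
By \eqref{eq:chordarc}, the same integral of $|K_c|$ is $\mathcal O(1/c)$. Dominated convergence yields
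\begin{equation}\label{eq:lim}
\lim_{n\to\infty}\bigl(\langle K_\mu\chi_n,\chi_n\rangle-m_\mu\|\chi_n\|^2\bigr)
=\int\frac4c\bigl(\Re\,J(\zeta_c)-J(1)\bigr)\,d\mu(c).
\end{equation}

\medskip\noindent
{\bf Step 2.} Since $c\ge1$, we have $|\zeta_c|\le1$, and clearly $\zeta_c\ne1$. For $k>1$, the map $\zeta\mapsto(k+\zeta)^{-1}$ sends the closed unit disk onto the disk with diameter $[\frac1{k+1},\frac1{k-1}]$. Hence
\[
\Re\,\frac1{k+\zeta_c}>\frac1{k+1}.
\]
We apply this with $k=(1+v^2)/(2v)$ for $v\ne1$, and integrate against $dv/(2v)$. We obtain $\Re\,J(\zeta_c)>J(1)$, so the limit in \eqref{eq:lim} is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:broken}]
Combine Proposition~\ref{prop:broken}, \eqref{eq:crit} and Lemma~\ref{lem:ess}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Fock}]
By scaling, let $b=1$. The range of $\Pi$ consists of the square integrable functions $F(z)e^{-|z|^2/4}$ with $F$ entire. So the supremum is $\|T\Pi T^*\|$, which equals $\|K_1\|/(2\pi)$ by \eqref{eq:LLL}. For a straight line, $\|K_1\|=2\sqrt\pi$. Now apply Propositions~\ref{prop:graph} and \ref{prop:broken} with $\mu$ the unit mass at $c=1$.
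\end{proof}

\begin{thebibliography}{99}

\bibitem{AHS} J.~Avron, I.~Herbst and B.~Simon. Schr\"odinger operators with magnetic fields. I. General interactions. \emph{Duke Math. J.} 45 (1978), 847--883.

\bibitem{BE} D.~Barseghyan and P.~Exner. Magnetic field influence on the discrete spectrum of locally deformed leaky wires. arXiv:2006.03877.

\bibitem{BEHL} J.~Behrndt, P.~Exner, M.~Holzmann and V.~Lotoreichik. The Landau Hamiltonian with $\delta$-potentials supported on curves. \emph{Rev. Math. Phys.} 32 (2020), 2050010.

\bibitem{BLRR} E.~Bon-Lavigne, L.~Le Treust, N.~Raymond and J.~Royer. On Duclos--Exner's conjecture about waveguides in strong uniform magnetic fields. arXiv:2205.12733.

\bibitem{BEKS} J.~F.~Brasche, P.~Exner, Yu.~A.~Kuperin and P.~\v Seba. Schr\"odinger operators with singular interactions. \emph{J. Math. Anal. Appl.} 184 (1994), 112--139.

\bibitem{Ex} P.~Exner. Singular Schr\"odinger operators and Robin billiards. Spectral properties and asymptotic expansions. arXiv:1807.06835.

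\bibitem{EI} P.~Exner and T.~Ichinose. Geometrically induced spectrum in curved leaky wires. \emph{J. Phys. A} 34 (2001), 1439--1450.

\bibitem{ELP} P.~Exner, V.~Lotoreichik and A.~P\'erez-Obiol. On the bound states of magnetic Laplacians on wedges. \emph{Rep. Math. Phys.} 82 (2018), 161--185.

\bibitem{He} F.~H\'elein. In\'egalit\'e isop\'erim\'etrique et calibration. \emph{Ann. Inst. Fourier} 44 (1994), 1211--1218.

\bibitem{HKN} B.~Helffer, A.~Kachmar and F.~Nicoleau. Asymptotics for the magnetic Dirichlet-to-Neumann eigenvalues in general domains. arXiv:2501.00947.

\bibitem{KS} A.~Kachmar and M.~Sundqvist. Bound states for the magnetic Neumann Laplacian in planar sectors. arXiv:2607.12600.

\bibitem{KK} D.~Krej\v ci\v r\'ik and J.~K\v r\'i\v z. On the spectrum of curved quantum waveguides. arXiv:math-ph/0306008.

\end{thebibliography}

\end{document}
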